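\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\textbf{Gaussian Variance Mixtures as Free Multiplicative Mixtures of the Wigner Distribution}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\w$ be the Wigner distribution and let $\boxtimes$ be the free multiplicative convolution. The Wigner mixtures $\lambda\boxtimes\w$ were studied by P\'erez-Abreu and Sakuma as the free analogue of Gaussian variance mixtures. It is shown that on a large class of distributions the two notions coincide: a symmetric distribution whose square is hyperbolically completely monotone (HCM) is a Wigner mixture if and only if it is a Gaussian variance mixture. In particular, the normal distribution is a Wigner mixture. Its mixing distribution is free regular and $\boxtimes$-infinitely divisible, so that all its free convolution powers are of type $W$. The same holds for the logistic, Meixner and normal inverse Gaussian laws, among others. The method also shows that every HCM distribution has a $\boxtimes$-square root, and the order $2$ is optimal. Finally, free type $G$ distributions with HCM L\'evy density are proved to be of type $W$, although not all free type $G$ distributions are.
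\end{abstract}

\tableofcontents

\section{Introduction}

We write $\mathcal P_+$ for the probability measures on $[0,\infty)$ and $\mathcal P_s$ for the symmetric probability measures on $\R$. The free additive and multiplicative convolutions are denoted by $\boxplus$ and $\boxtimes$; see \cite{BV93}. The product $\lambda\boxtimes\mu$ was defined for $\lambda\in\mathcal P_+$ and $\mu\in\mathcal P_s$ in \cite{APA09}, and for arbitrary $\mu$ in \cite{AHK26}. Let
\[
\w(\dd x)=\frac1{2\pi}\sqrt{4-x^2}\,1_{(-2,2)}(x)\,\dd x .
\]
A \emph{Wigner mixture} is a measure $\lambda\boxtimes\w$ with $\lambda\in\mathcal P_+$. Such measures occur as limiting spectra of Wigner matrices with a variance profile of rank one, and of random graphs with prescribed degrees \cite{DLZ21}.

P\'erez-Abreu and Sakuma \cite{PAS12} said that a Wigner mixture is of \emph{type $W$} if it is $\boxplus$-infinitely divisible, and proved that this happens exactly when $\lambda\boxtimes\lambda$ is free regular. To decide whether a given law is of type $W$, one therefore has to extract a $\boxtimes$-square root. Measures that have such a root are called \emph{$\boxtimes$-2 divisible}. Arizmendi, Hasebe and Sakuma \cite{AHS13} then showed that $\boxtimes$ preserves free regularity, which answered a question of \cite{PAS12}.

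The model for this theory is the class of \emph{Gaussian variance mixtures}, the laws of $VZ$ with $Z$ standard normal and $V\ge0$ independent of $Z$. When $V^2$ is infinitely divisible the law is of \emph{type $G$}, and it belongs to a subordinated Brownian motion. Its image under the Bercovici--Pata bijection $\Lambda$ is of \emph{free type $G$} \cite{ABNPA10}. It was shown in \cite{PAS12} that some type $W$ laws are not of free type $G$. The opposite inclusion was not decided there.

The purpose of this paper is to show that the relation between Gaussian and Wigner mixtures is much closer than an analogy. The standard Gaussian mixtures of classical probability, beginning with the normal law, \emph{are} Wigner mixtures. The class that explains this is Bondesson's class of hyperbolically completely monotone (HCM) distributions \cite{Bo92}.

As far as we know, earlier $\boxtimes$-factorizations of specific laws come from two sources. One is an explicit $S$-transform, as for the free stable and Fuss--Catalan laws in \cite{APA09,PAS12}. The other is the work of Arizmendi and Hasebe \cite{AH16} on scale mixtures of Boolean stable laws. It covers the scale mixtures of the Cauchy law, which have no first moment. Neither source applies to the normal or the gamma distribution.

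On the additive side, Belinschi, Bo\.zejko, Lehner and Speicher \cite{BBLS11} proved that the normal law is $\boxplus$-infinitely divisible. Further classical laws were treated in \cite{BH13,Ha14}, and certain HCM laws in \cite{Ha16}. From \cite{BBLS11,Ha14} we take the idea of continuing the Cauchy transform through the support and excluding critical points by a first order differential equation. Our main new tool is an equation of this kind which holds for a dense family of HCM laws and involves divided differences of the $S$-transform (Lemma \ref{key}).

The paper is arranged as follows. Section 2 contains preliminaries. In Section 3 we prove that every HCM distribution is $\boxtimes$-2 divisible (Theorem \ref{thmA}), and that $2$ cannot be replaced by any larger real number. We also find that many HCM laws, among them the exponential and chi-square laws, are $\boxtimes$-infinitely divisible.

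In Section 4 we consider symmetric laws with HCM square, and show that for them Wigner mixtures and Gaussian variance mixtures are the same thing (Theorem \ref{thmB}). This covers the normal, Student, Laplace, logistic and symmetric generalized hyperbolic laws.

In Section 5 we turn to type $W$. For the normal law and several related laws the mixing distribution is free regular and $\boxtimes$-infinitely divisible (Theorem \ref{thmC}). For the normal law this strengthens the theorem of \cite{BBLS11}: the whole free convolution semigroup arises by mixing $\w$ with a free subordinator. The same is true of the free type $G$ laws with HCM L\'evy density (Theorem \ref{thmD}). Without the HCM hypothesis, both Theorem \ref{thmB} and Theorem \ref{thmD} fail (Proposition \ref{counter}).

\section{Preliminaries on Free Convolutions and HCM Distributions}

\subsection{Complete Bernstein functions and the $S$-transform}

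For an open interval $I$, let $\mathcal N(I)$ be the set of analytic functions on $(\C\setminus\R)\cup I$ that are real on $I$ and have nonnegative imaginary part on the upper half-plane $\C^+$. If a sequence in $\mathcal N(I)$ has a finite pointwise limit on a subinterval, then this limit extends to an element of $\mathcal N(I)$.

The nonnegative elements of $\mathcal N(0,\infty)$ are the \textbf{complete Bernstein functions} \cite[Chapters 6 and 7]{SSV12}. Let $\mathcal B$ be the set of nonzero ones with $\phi(0+)=0$. These are the nonzero functions
\begin{equation}\label{cbf}
\phi(t)=bt+\int_{(0,\infty)}\frac{tx}{1+tx}\,\nu(\dd x),\qquad b\ge0,\quad \int\min(1,x)\,\nu(\dd x)<\infty .
\end{equation}
They are strictly increasing and concave on $(0,\infty)$. For $\rho\in\mathcal P_+$ put
\[
\phi_\rho(t)=\int\frac{tx}{1+tx}\,\rho(\dd x).
\]
The map $\rho\mapsto\phi_\rho$ is a bijection from the probability measures on $(0,\infty)$ onto $\{\phi\in\mathcal B:\phi(\infty)=1\}$. The \textbf{$S$-transform} of $\rho\ne\delta_0$ is given by
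\begin{equation}\label{S}
S_\rho(-u)=\frac{1-u}{u}\,\phi_\rho^{-1}(u),\qquad 0<u<1-\rho(\{0\}).
\end{equation}
It determines $\rho$ and satisfies $S_{\rho_1\boxtimes\rho_2}=S_{\rho_1}S_{\rho_2}$. The mass of $\rho_1\boxtimes\rho_2$ at $0$ is the larger of the two masses at $0$ \cite{BV93}.

Let $\mu^{(2)}$ be the image of $\mu$ under $x\mapsto x^2$. The Marchenko--Pastur law $\m=\w^{(2)}$ has $S_\m(z)=1/(1+z)$, and by \cite{APA09}
\begin{equation}\label{square}
(\lambda\boxtimes\w)^{(2)}=\lambda\boxtimes\lambda\boxtimes\m .
\end{equation}
We use Theorem 6.13 of \cite{BV93} in the following form, obtained by a M\"obius change of variable.

\begin{theorem}[Bercovici--Voiculescu]\label{BV}
A probability measure $\rho$ on $(0,\infty)$ is $\boxtimes$-infinitely divisible if and only if $u\mapsto\log S_\rho(-u)$ belongs to $\mathcal N(0,1)$. Every element of $\mathcal N(0,1)$ arises in this way.
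\end{theorem}

Square roots and Wigner mixtures are described by two similar functional equations.

\begin{definition}
Let $\epsilon\in\{0,1\}$ and $\phi\in\mathcal B$, with $\phi(\infty)=1$ if $\epsilon=1$. We say that $\phi$ has \textbf{property $R_\epsilon$} if there is $\widetilde\phi\in\mathcal B$ such that
\begin{equation}\label{R}
\widetilde\phi\Big(\sqrt{t\,\phi(t)\,(1-\phi(t))^{-\epsilon}}\Big)=\phi(t),\qquad t>0 .
\end{equation}
\end{definition}

\begin{lemma}\label{dict}
a) A probability measure $\rho$ on $(0,\infty)$ is $\boxtimes$-2 divisible if and only if $\phi_\rho$ has property $R_1$.

b) A measure $\mu\in\mathcal P_s$ with $\mu(\{0\})=0$ is a Wigner mixture $\lambda\boxtimes\w$ if and only if $\phi_{\mu^{(2)}}$ has property $R_0$. In this case $\widetilde\phi=\phi_\lambda$.

c) Suppose that the $\phi_n$ have property $R_\epsilon$ and converge pointwise to $\phi\in\mathcal B$, with $\phi(\infty)=1$ if $\epsilon=1$. Then $\phi$ has property $R_\epsilon$.
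\end{lemma}

\begin{proof}
The square root in (\ref{R}) is an increasing homeomorphism $h$ of $(0,\infty)$, so $\widetilde\phi(\infty)=\phi(\infty)$. For $\phi=\phi_\rho$ and $\widetilde\phi=\phi_\lambda$, formula (\ref{S}) turns (\ref{R}) into
\begin{equation}\label{Sroot}
S_\lambda(-u)^2=(1-u)^{1-\epsilon}S_\rho(-u),\qquad 0<u<1 .
\end{equation}
Together with (\ref{square}) this gives a) and b). In c), the homeomorphisms $h_n$ converge pointwise to $h$. By monotonicity $\widetilde\phi_n\to\phi\circ h^{-1}$ pointwise, and so $\phi\circ h^{-1}\in\mathcal B$.
\end{proof}

\subsection{Free regular distributions}

Let $\mathcal C^\boxplus_\mu$ be the free cumulant transform of $\mu$. The class $I^\boxplus_{r+}$ of \textbf{free regular} distributions consists of $\delta_0$ and of the $\boxplus$-infinitely divisible laws $\sigma$ for which
\[
\Phi_\sigma(t):=-\mathcal C^\boxplus_\sigma(-t)
\]
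belongs to $\mathcal B$. Every element of $\mathcal B$ occurs in this way, and
\begin{equation}\label{SPhi}
S_\sigma(-u)=\Phi_\sigma^{-1}(u)/u\qquad\text{for small }u>0 .
\end{equation}
These are the laws of free subordinators \cite{AHS13}. The following is proved in \cite{PAS12}.

\begin{theorem}[P\'erez-Abreu--Sakuma]\label{PAS}
Let $\mu\in\mathcal P_s$ be $\boxplus$-infinitely divisible, with semicircular part $a$ and L\'evy measure $\nu_\mu$. Then $\mathcal C^\boxplus_\mu(z)=\mathcal C^\boxplus_\sigma(z^2)$, where $\sigma\in I^\boxplus_{r+}$ is given by
\begin{equation}\label{sigma}
\Phi_\sigma(t)=at+\int_\R\frac{tx^2}{1+tx^2}\,\nu_\mu(\dd x).
\end{equation}
For $\lambda\in\mathcal P_+$, the law $\lambda\boxtimes\w$ is $\boxplus$-infinitely divisible if and only if $\lambda\boxtimes\lambda\in I^\boxplus_{r+}$, and the associated $\sigma$ is then $\lambda\boxtimes\lambda$.
\end{theorem}

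We also need a consequence of Theorem \ref{BV}. Compare \cite{SY13}, where both kinds of infinite divisibility are established for a particular family.

\begin{lemma}\label{both}
Let $\lambda$ be a probability measure on $(0,\infty)$. If $\psi(u)=\log S_\lambda(-u)$ extends to an element of $\mathcal N(0,\infty)$, then $\lambda$ is $\boxtimes$-infinitely divisible and free regular.
\end{lemma}

\begin{proof}
The first claim is Theorem \ref{BV}. By the same theorem there is a law $\kappa$ on $(0,\infty)$ with $\log S_\kappa(-u)=\psi(u/(1-u))$. By (\ref{S}), the function $\Phi=\phi_\kappa/(1-\phi_\kappa)$, which belongs to $\mathcal B$, is the inverse of $r\mapsto re^{\psi(r)}$. By (\ref{SPhi}), the free regular law determined by $\Phi$ has the same $S$-transform as $\lambda$.
\end{proof}

\subsection{Hyperbolically completely monotone distributions}

A function $h:(0,\infty)\to(0,\infty)$ is \textbf{HCM} if, for each $a>0$, the product $h(ab)h(a/b)$ is a completely monotone function of $b+1/b$. A distribution on $(0,\infty)$ is HCM if it has an HCM density. Examples are the gamma, beta prime, lognormal and generalized inverse Gaussian laws \cite{Bo92}, and the positive stable laws of index at most $1/2$ \cite{BS16}.

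We call $\rho$ \textbf{elementary} if $\rho(\dd x)=f(x)\,\dd x/x$ with
\begin{equation}\label{elem}
f(x)=Cx^p\prod_{j=1}^n(1+t_jx)^{-\gamma_j},\qquad t_1>\dots>t_n>0,\quad \gamma_j>0,
\end{equation}
where $p>0$ and $q:=\sum_j\gamma_j-p>0$. The following facts are in \cite[Chapter 5]{Bo92}. The first is a restatement of the canonical representation of HCM functions.
\begin{enumerate}
\item[(H1)] $h$ is HCM if and only if $-xh'(x)/h(x)$ belongs to $\mathcal N(0,\infty)$.
\item[(H2)] Every HCM density is a pointwise limit of elementary densities.
\item[(H3)] Products of independent HCM random variables are HCM.
\end{enumerate}
By (H1), $\log h(e^\xi)$ is concave in $\xi$. This yields a convenient way of passing to the limit.
\begin{enumerate}
\item[(H4)] If HCM functions $h_n$ converge pointwise to an HCM density $h$, then $h_n\to h$ in $L^1(0,\infty)$.
\end{enumerate}
Indeed, concavity gives a bound $e^\xi h_n(e^\xi)\le Ce^{-c|\xi|}$ with $c>0$, uniformly for large $n$.

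\section{$\boxtimes$-2 Divisibility of HCM Distributions}

In this section we prove the following theorem and examine roots of higher order.

\begin{theorem}\label{thmA}
Every HCM distribution is $\boxtimes$-2 divisible.
\end{theorem}

Throughout we write
\[
s=\xi+iy,\qquad T=e^s,\qquad U(s)=\phi_\rho(e^s).
\]
For any $\rho$ the function $U$ is analytic in the strip $|y|<\pi$. A square root requires control of $U$ in a strip twice as wide, and this is what the HCM property provides.

\subsection{A differential equation}

\begin{lemma}\label{cont}
Let $\Gamma$ be a finite measure with compact support in $(0,\infty)$, of total mass $p+q$ with $p,q>0$. Let $\rho(\dd x)=f(x)\,\dd x/x$ be the probability measure given by
\[
f(x)=Cx^p\exp\Big(-\int\log(1+tx)\,\Gamma(\dd t)\Big).
\]
Then $U$ extends analytically to $|y|<2\pi$ and has the following properties.

a) $\Im U(s)>0$ for $0<y\le\pi$, and
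\begin{equation}\label{jump}
U(s)=U(s-2\pi i)+2\pi i\,f(e^{i\pi-s}),\qquad 0<y<2\pi .
\end{equation}

b) $U(s)\to0$ as $\xi\to-\infty$ and $U(s)\to1$ as $\xi\to+\infty$, uniformly in $|y|<2\pi$.

c) If $q>1$, then $U(s)\sim ce^s$ as $\xi\to-\infty$. As $\xi\to+\infty$, we have $1-U(s)\sim ce^{-s}$ if $p>1$, and $1-U(s)\sim ce^{-s/2}$ if $p=1/2$. Here $c$ denotes positive constants, and the relations are uniform in $|y|\le y_0$ for each $y_0<2\pi$.
\end{lemma}

\begin{proof}
The function $f$ is analytic on $\C\setminus(-\infty,0]$. It is $O(\min(|x|^p,|x|^{-q}))$ on closed subsectors, and also on the whole slit plane near $0$ and $\infty$. Rotating the path of integration gives
\begin{equation}\label{rot}
U(s)=\int_0^\infty\frac{xe^{s-i\theta}}{1+xe^{s-i\theta}}\,f(xe^{-i\theta})\,\frac{\dd x}x,\qquad
1-U(s)=\int_0^\infty\frac{f(xe^{-i\theta})}{1+xe^{s-i\theta}}\,\frac{\dd x}x
\end{equation}
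for $|\theta|<\pi$ and $|y-\theta|<\pi$. These formulas provide the extension.

For $0<y<\pi$ the inequality in a) is clear. Stieltjes inversion gives $\Im U(\xi+i\pi)=\pi f(e^{-\xi})>0$. Since $U(\bar s)=\overline{U(s)}$, this is (\ref{jump}) on the line $y=\pi$, and (\ref{jump}) follows by analytic continuation.

Now take $\theta=y/2$ in (\ref{rot}). Dominated convergence gives b) for $|y|\le3\pi/2$, and (\ref{jump}) gives the rest of b). It also gives the first two relations in c), with $c=\int x\,\rho(\dd x)$ and $c=\int x^{-1}\rho(\dd x)$ respectively. For $p=1/2$, substitute $x\mapsto e^{-\xi}x$ in the second integral to obtain $e^{s/2}(1-U(s))\to C\pi$.
\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}\label{key}
Let $\rho$ be elementary and let $0<y<2\pi$. Write $U=U(s)$ and $U'=U'(s)$.

a) If $U\in\C^+\cup(0,1)$, then $\vartheta:=\arg\frac U{1-U}\in[0,\pi)$ satisfies $\vartheta<y$, and
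\[
\frac{U'}U\notin(-\infty,0],\qquad \frac{U'}{U(1-U)}\notin(-\infty,0].
\]

b) If $U\in(-\infty,0)\cup[1,\infty)$, then $U'\notin\R$.
\end{lemma}

\begin{proof}
Put $u_j=\phi_\rho(t_j)$. From (\ref{elem}),
\[
-\frac{xf'(x)}{f(x)}=-p+\sum_j\gamma_j\frac{t_jx}{1+t_jx}.
\]
The integral of the left side against $\rho$ vanishes, so $p=\sum_j\gamma_ju_j$. For real $s$, an integration by parts now gives
\[
U'=\sum_j\gamma_j\Big(\int\frac{Tx}{1+Tx}\,\frac{t_jx}{1+t_jx}\,\rho(\dd x)-u_jU\Big)
=\sum_j\gamma_j\Big(\frac{Tu_j-t_jU}{T-t_j}-u_jU\Big).
\]
By analytic continuation this holds for $0<y<2\pi$. Where $U\ne0$ it can be written as
\begin{equation}\label{ode}
\frac{U'}{U}=\sum_{j=1}^n\gamma_ju_j\,\frac{B-b_j}{T-t_j},\qquad
B=\frac{T(1-U)}U,\qquad b_j=\frac{t_j(1-u_j)}{u_j}>0 .
\end{equation}
By (\ref{S}), $B$ is the continuation of $S_\rho(-U)$, and $b_j$ is its value at $s=\log t_j$.

For $|y|<\pi$ we have $B=1/k(T)-T$, where $k(T)=\int(T+1/x)^{-1}\rho(\dd x)$. The Cauchy--Schwarz inequality gives $|k(T)|^2<\int|T+1/x|^{-2}\rho(\dd x)$. It follows that $B$ is increasing for $T>0$, so that $b_1>\dots>b_n$. It also follows that $\Im B>0$ for $0<y<\pi$.

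a) The number $y':=y-\vartheta$ is an argument of $B$. It is positive: this is clear if $y\ge\pi$, and it follows from $\Im B>0$ if $y<\pi$. Thus $0<y'\le y<2\pi$. Take arguments in $(0,2\pi)$ and put
\[
\theta_j=\arg(T-t_j),\qquad \theta_j'=\arg(B-b_j),\qquad d_j=\theta_j'-\theta_j .
\]
As $t$ increases from $0$, the angle $\arg(T-t)$ moves monotonically from $y$ towards $\pi$. Likewise $\arg(B-t)$ moves from $y'$ towards $\pi$. We claim that, for all $j$ and $l$,
\begin{equation}\label{angles}
|d_j-d_l|<\pi\qquad\text{and}\qquad-\pi<d_j<\pi-\vartheta .
\end{equation}

Suppose first that $y\le\pi$ or $y'\ge\pi$, so that $y$ and $y'$ lie on the same side of $\pi$. The $b_j$ are ordered in the same way as the $t_j$. Hence $\theta_j-\theta_l$ and $\theta_j'-\theta_l'$ do not have opposite signs. Both have modulus less than $\pi$, which gives the first inequality. The second follows from
\[
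y'-\pi\le d_j\le\pi-y\quad\text{if }y\le\pi,\qquad\qquad
\pi-y\le d_j\le y'-\pi\quad\text{if }y'\ge\pi .
\]
In the remaining case $y'<\pi<y$ we have $-\vartheta\le d_j\le0$. This proves (\ref{angles}).

By (\ref{ode}), $U'/U$ is a positive combination of the numbers $e^{id_j}$. By (\ref{angles}) it is nonzero and has an argument in $(-\pi,\pi-\vartheta)$. Division by $1-U$ adds to this argument a number in $[0,\vartheta]$. This proves a).

b) By Lemma \ref{cont} a) we have $y>\pi$, so $\Im T<0$. Moreover $B=-cT$ with $c\ge0$. Hence, for every $j$,
\[
\Im\frac{B-b_j}{T-t_j}=\frac{(ct_j+b_j)\Im T}{|T-t_j|^2}<0 ,
\]
and (\ref{ode}) shows that $U'/U$ is not real.
\end{proof}

\subsection{Construction of the roots}

Let
\[
\mathcal D=\{s:\ 0<y<2\pi,\ U(s)\in\C^+\}.
\]
This open set contains the strip $0<y\le\pi$.

\begin{proposition}\label{main}
Let $\rho$ be elementary with $q>1$. If $p>1$, then $\phi_\rho$ has property $R_1$. If $p=1/2$, then $\phi_\rho$ has property $R_0$.
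\end{proposition}

\begin{proof}
Let $\epsilon=1$ in the first case and $\epsilon=0$ in the second. With principal logarithms, define
\[
L(u)=\log u-\epsilon\log(1-u),\qquad \Theta(s)=\tfrac12\big(s+L(U(s))\big),\qquad s\in\mathcal D\cup\R .
\]
Note that $\Im L>0$ on $\C^+$. On $\R$ the function $\Theta$ is an analytic bijection with $\Theta'>0$. Let $\omega$ be its inverse.

It suffices to continue $\omega$ analytically to the strip $0<\Im z<\pi$, with values in $\mathcal D$. Indeed, $V=U\circ\omega$ then maps this strip into $\C^+$ and increases from $0$ to $1$ on $\R$. By reflection, $\widetilde\phi(t)=V(\log t)$ belongs to $\mathcal B$, and the identity $V\circ\Theta=U$ on $\R$ is (\ref{R}).

Call $h>0$ \emph{good} if such a continuation exists on $0<\Im z<h$. It then satisfies $\Theta(\omega(z))=z$. Fix $h_1<h_2<\pi$. We show that $h_1$ is good.

\emph{Step 1: the ends of the strip.} By Lemma \ref{cont} c), as $\xi\to-\infty$ we have $\Theta(s)=s+c+o(1)$ uniformly in $|y|\le h_2$, with $c$ real. If $\epsilon=1$, a relation of the same form holds as $\xi\to+\infty$. If $\epsilon=0$, then $\Theta(s)=s/2+o(1)$ as $\xi\to+\infty$, uniformly in $|y|\le2h_2$.

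By Cauchy's estimates and Rouch\'e's theorem, there is $K$ such that $\omega$ continues univalently to each of the half-strips $\pm\Re z>K$, $|\Im z|\le h_1$. By symmetry, $\Im\omega(z)>0$ there when $\Im z>0$. For large $K$ these values lie in $\mathcal D$. This is automatic where $\Im\omega\le\pi$. The case $\Im\omega>\pi$ occurs only for $\epsilon=0$ and $\Re z>K$. There $\omega(z)=2z+o(1)$, so
\[
\arg\big(1-U(\omega(z))\big)=-\tfrac12\Im\omega(z)+o(1)\in(-\pi,0)
\]
by Lemma \ref{cont} c), and again $U(\omega(z))\in\C^+$.

Since $\Theta'>0$ on $\R$, compactness now shows that small values of $h$ are good. Let $h$ be the largest good number in $(0,h_1]$, and suppose that $h<h_1$. Fix $z_0$ with $\Im z_0=h$.

\emph{Step 2: $\omega$ extends across $z_0$.} Let $z_k\to z_0$ from below and put $s_k=\omega(z_k)$. Since $\Im L>0$, we have $0<\Im s_k<2h<2\pi$. By Lemma \ref{cont} b), $\Re\Theta(s)\to\pm\infty$ as $\xi\to\pm\infty$, so the sequence $(s_k)$ is bounded. Pass to a subsequence with limit $s_0$. Then $\Im s_0>0$, because $\Theta$ is real on $\R$.

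The point $u_0=U(s_0)$ lies in $\C^+\cup\R$. Since $L(U(s_k))=2z_k-s_k$ is bounded, $u_0\ne0$, and also $u_0\neq1$ if $\epsilon=1$. Therefore $L$ continues analytically from $\C^+$ to a neighborhood of $u_0$, and $\Theta$ continues to a neighborhood of $s_0$. We have $\Theta(s_0)=z_0$ and
\[
2\Theta'(s_0)=1+\frac{U'(s_0)}{u_0(1-u_0)^\epsilon}\ne0
\]
by Lemma \ref{key}. The local inverse of $\Theta$ at $s_0$ agrees with $\omega$ near $z_k$ for large $k$. It therefore continues $\omega$ to a disc around $z_0$.

\emph{Step 3: $s_0\in\mathcal D$.} Suppose instead that $u_0$ is real. The function $V=U\circ\omega$ is analytic near $z_0$, is real at $z_0$, and has positive imaginary part on the lower half-disc. Its Taylor expansion at $z_0$ shows that $V'(z_0)$ is real and negative. In particular $U'(s_0)\ne0$, and
\begin{equation}\label{hopf}
\frac2{V'(z_0)}=\frac1{U'(s_0)}+\frac1{u_0(1-u_0)^\epsilon}.
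\end{equation}
Hence $U'(s_0)$ is real. Lemma \ref{key} b) forces $u_0\in(0,1)$, and then Lemma \ref{key} a) forces $U'(s_0)>0$. So the right side of (\ref{hopf}) is positive, which is a contradiction.

By Steps 2 and 3, $\omega$ continues with values in $\mathcal D$ to a neighborhood of the compact segment $\Im z=h$, $|\Re z|\le K+1$. Together with Step 1, this shows that some number larger than $h$ is good. This contradiction proves that $h=h_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By (H2), (H4) and Lemma \ref{dict}, it is enough to treat elementary laws. Multiply $f$ by $x^2(x+\eta)^{-2}(1+\eta x)^{-2}$, normalize, and let $\eta\to0$. This approximates any elementary law by elementary laws with $p,q>1$. Proposition \ref{main} and Lemma \ref{dict} finish the proof.
\end{proof}

\subsection{Roots of higher order}

The order $2$ in Theorem \ref{thmA} is optimal. In particular, there are HCM laws without a $\boxtimes$-cube root.

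\begin{proposition}\label{sharp}
For every real $r>2$ there is an HCM distribution $\rho$ such that $S_\rho^{1/r}$ is not the $S$-transform of a probability measure on $(0,\infty)$.
\end{proposition}

\begin{proof}
Let $\Gamma_0$ be a probability measure on $[1,2]$ with a continuous, nowhere analytic density. In Lemma \ref{cont} take $p=q=\delta$ and $\Gamma=2\delta\Gamma_0$. Then $f$ is HCM by (H1). It extends continuously and without zeros to $(-\infty,0)$ from below. By (\ref{jump}), $U$ is continuous on the closed rectangle
\[
E=\{0\le\xi\le\log2,\ 0\le y\le2\pi\}.
\]

As $\delta\to0$, the normalizing constant of $f$ tends to $0$, and half of the mass of $\rho$ escapes to each of $0$ and $\infty$. Thus $U(0)\to1/2$, and differentiating (\ref{rot}) shows that $U'\to0$ locally uniformly in $|y|<2\pi$. By (\ref{jump}), $U\to1/2$ uniformly on $E$. Since $r>2$, we can fix $\delta$ so small that
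\[
\Theta(s)=\frac sr+\Big(1-\frac1r\Big)\log\frac{U(s)}{1-U(s)}
\]
maps $E$ into the strip $|\Im z|<\pi$.

Suppose that $S_\lambda=S_\rho^{1/r}$, and put $V(z)=\phi_\lambda(e^z)$. By (\ref{S}), $V\circ\Theta=U$ on the real line, and hence on $E$. The function
\[
\Xi(z)=rz-(r-1)\log\frac{V(z)}{1-V(z)}
\]
is analytic in $|\Im z|<\pi$, and $\Xi(\Theta(s))=s$ on $E$. It has only finitely many critical points in the compact set $\Theta(E)$. Hence, near some interior point of the top edge of $E$, the function $\Theta$ is a local inverse of $\Xi$ and extends analytically. So do $U=V\circ\Theta$ and, by (\ref{jump}), $f(e^{i\pi-s})$. But on the top edge the argument of the last function is $-\pi\delta+2\pi\delta\,\Gamma_0((e^\xi,2])$, which is nowhere analytic.
\end{proof}

Under a further condition, roots of all orders exist. For an elementary law put
\[
e_k=p-\gamma_1-\dots-\gamma_k,\qquad 0\le k\le n,
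\]
and let $\Omega$ be the component of $\mathcal D$ that contains the strip $0<y\le\pi$.

\begin{proposition}\label{conf}
Let $\rho$ be elementary with $|e_k|\ge1/2$ for all $k$. Then $U$ maps $\Omega$ conformally onto $\C^+$, and $\rho$ is $\boxtimes$-infinitely divisible.
\end{proposition}

\begin{proof}
By Lemma \ref{key}, $U'\ne0$ on $\Omega$. We show that $U:\Omega\to\C^+$ is proper. It is then a covering of a simply connected domain, and hence a bijection.

Let $A(s)$ be the continuous argument of $f(e^{i\pi-s})$ on $0<y<2\pi$ that vanishes on $y=\pi$. If $s\in\Omega$ and $y>\pi$, then $\Im U(s-2\pi i)<0$, so (\ref{jump}) gives $\cos A(s)>0$. Such a point can be joined to the line $y=\pi$ within $\Omega\cap\{y\ge\pi\}$. Therefore $|A(s)|<\pi/2$.

Let $s_l\in\Omega$ with $U(s_l)\to u\in\C^+$. The sequence is bounded by Lemma \ref{cont} b), and it has no real limit point. Suppose that a subsequence tends to $\xi+2\pi i$. If $e^\xi$ is one of the $t_j$, then (\ref{jump}) gives $U(s_l)\to\infty$, which is impossible. Otherwise $A(s_l)\to-\pi e_k$, where $k$ is the number of $t_j$ exceeding $e^\xi$. This forces $|e_k|=1/2$, and then (\ref{jump}) gives $\Im U(s_l)\to0$, which is also impossible. So every limit point lies in $\mathcal D$, and hence in $\Omega$. This proves properness.

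The inverse $Q:\C^+\to\Omega$ continues the real inverse of $U$ on $(0,1)$. By (\ref{S}),
\[
\log S_\rho(-u)=Q(u)-\log\frac u{1-u}.
\]
The imaginary part of the right side is $y-\vartheta$, which is positive by Lemma \ref{key} a). Now apply Theorem \ref{BV}.
\end{proof}

\begin{example}
(1) The beta prime law with density $Cx^{p-1}(1+x)^{-p-q}$ is $\boxtimes$-infinitely divisible for $p,q\ge1/2$.

(2) By Theorem \ref{BV}, $\boxtimes$-infinite divisibility is preserved under weak limits within the laws on $(0,\infty)$. Letting $q\to\infty$ or $p\to\infty$ in (1), after scaling, we find that the gamma and inverse gamma laws of shape at least $1/2$ are $\boxtimes$-infinitely divisible. This includes the exponential law, which is not $\boxplus$-infinitely divisible \cite{Ha14}.

(3) The generalized inverse Gaussian law with density $Cx^{\beta-1}e^{-ax-b/x}$, $a,b>0$, is $\boxtimes$-infinitely divisible for $|\beta|\ge1/2$. To see this, replace the exponential by $(1+ax/n)^{-n}(1+b/(nx))^{-n}$. Then $(e_0,e_1,e_2)=(\beta+n,\beta,\beta-n)$ for large $n$, and (H4) applies.
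\end{example}

\section{Gaussian Mixtures and Wigner Mixtures}

\subsection{A characterization}

If $\mu\in\mathcal P_s$ has density $g(x^2)$, then $\mu^{(2)}$ has density $x^{-1/2}g(x)$. So $\mu^{(2)}$ is HCM exactly when $g$ is.

\begin{theorem}\label{thmB}
Let $\mu\in\mathcal P_s$ have density $g(x^2)$, where $g$ is HCM. The following are equivalent.

(1) $\mu$ is a Wigner mixture.

(2) $\mu$ is a Gaussian variance mixture.

(3) $g(0+)>0$, the value $+\infty$ being allowed.

(4) There are $b\ge0$ and a measure $M$ on $[0,\infty)$ such that
\begin{equation}\label{M}
-\frac{g'(x)}{g(x)}=b+\int_{[0,\infty)}\frac{M(\dd a)}{x+a},\qquad x>0 .
\end{equation}
\end{theorem}

\begin{remark}
By (H1), any positive function $g$ that satisfies (\ref{M}) is HCM. Thus (\ref{M}) alone is a sufficient condition for $\mu$ to be a Wigner mixture. The mixing distribution is unique, by (\ref{Sroot}).
\end{remark}

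\begin{proof}
The implication (2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(4). The function $-xg'(x)/g(x)$ belongs to $\mathcal N(0,\infty)$ and so is nondecreasing. If it took a negative value, then $g(x)=O(x^c)$ near $0$ for some $c>0$, contrary to (3). Hence it is a complete Bernstein function, and this is (\ref{M}).

(4)$\Rightarrow$(2). The right side of (\ref{M}) is completely monotone. Hence so is $g$, and Bernstein's theorem exhibits $g(x^2)$ as a mixture of centered Gaussian densities.

(1)$\Rightarrow$(3). Let $\rho=\mu^{(2)}$ and $\mu=\lambda\boxtimes\w$. By Lemma \ref{dict} b), for $t\ge1$,
\[
\int_\R\frac{g(x^2)}{1+tx^2}\,\dd x=1-\phi_\lambda\big(\sqrt{t\phi_\rho(t)}\big)\ge1-\phi_\lambda(\sqrt t)\ge\frac1{\sqrt t}\int\frac{\lambda(\dd x)}{1+x}.
\]
If $g(0+)=0$, the left side is $o(t^{-1/2})$ as $t\to\infty$, which is a contradiction.

(4)$\Rightarrow$(1). We approximate the right side of (\ref{M}), locally uniformly on $(0,\infty)$, by finite sums $\sum_j\gamma_j/(x+a_j)$ with $a_j>0$. To do so, replace $b$ by an atom of mass $bn$ at $n$, move a possible atom of $M$ at $0$ to $1/n$, and truncate and discretize the rest of $M$. Also add an atom of mass $2$ at $n$.

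Let $g_n$ be the corresponding solutions of (\ref{M}) with $g_n(1)=g(1)$. Then $g_n\to g$ pointwise. After normalization, $x^{-1/2}g_n(x)$ is the density of an elementary law $\rho_n$ with $p=1/2$, $t_j=1/a_j$ and $q>1$. By (H4), $\rho_n\to\mu^{(2)}$ weakly. Each $\phi_{\rho_n}$ has property $R_0$ by Proposition \ref{main}, and Lemma \ref{dict} gives (1).
\end{proof}

\begin{corollary}\label{corV}
If $V^2$ is constant and positive, or has an HCM distribution, then the Gaussian variance mixture $VZ$ is a Wigner mixture.
\end{corollary}

\begin{proof}
The variable $Z^2$ has a gamma law, so $V^2Z^2$ is HCM by (H3).
\end{proof}

\subsection{Examples}

\begin{example}\label{ex}
The following symmetric laws are Wigner mixtures.

(1) The normal law. Here $M=0$.

(2) The Student law with $d>0$ degrees of freedom. Here $M=\frac{d+1}2\delta_d$.

(3) The laws with density $C(\cosh x)^{-r}$, $r>0$, which include the hyperbolic secant law $(r=1)$ and the logistic law $(r=2)$. By the product formula for $\cosh$, $M=r\sum_{k\ge0}\delta_{\pi^2(k+1/2)^2}$.

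(4) The symmetric Meixner laws, with density $C\prod_{k\ge0}\big(1+x^2/(c+k)^2\big)^{-1}$, $c>0$. Here $M=\sum_{k\ge0}\delta_{(c+k)^2}$.

(5) The symmetric normal inverse Gaussian laws. Here $g(x)=Cr^{-1/2}K_1(\alpha\sqrt r)$ with $r=\delta^2+x$ and $\alpha,\delta>0$, so that
\[
-\frac{g'(x)}{g(x)}=\frac1r+\frac{\alpha K_0(\alpha\sqrt r)}{2\sqrt r\,K_1(\alpha\sqrt r)}.
\]
The last term is a Stieltjes function of $r$ \cite{Gr76}. Thus $M$ is carried by $[\delta^2,\infty)$ and has a unit atom at $\delta^2$.

(6) The laws with density $Ce^{-|x|^\alpha}$, $0<\alpha\le2$, since $x^{\alpha/2}$ is a complete Bernstein function. The case $\alpha=1$ is the Laplace law.

(7) By Corollary \ref{corV}, the symmetric generalized hyperbolic and variance gamma laws, the Gaussian mixtures with lognormal variance, and the classical symmetric stable laws of index at most $1$.
\end{example}

\begin{remark}
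Let $\lambda$ be the mixing distribution of the standard normal law. Expanding (\ref{R}) shows that its first moments are $1$, $3/2$, $33/8$ and $21$. Let $d_1,d_2,\dots$ be independent with law $\lambda$, and let $(W_{jk})$ be an independent normalized GUE matrix. Then the eigenvalue distribution of $(\sqrt{d_jd_k}\,W_{jk})$ converges to the standard normal law. This follows from Voiculescu's asymptotic freeness theorem \cite{VDN92}, after a truncation of the $d_j$, which is a perturbation of small rank.
\end{remark}

\section{Free Type \textit{W} Distributions}

\subsection{Free regular mixing distributions}

A classical type $G$ law stays of type $G$ along its convolution semigroup. This is not automatic for type $W$, as the symmetrized free Poisson laws in \cite{PAS12} show. The following subclass does have this property. We write $D_c$ for dilation by $c$.

\begin{definition}
A measure $\mu\in\mathcal P_s$ is of \textbf{regular type $W$} if $\mu=\lambda\boxtimes\w$ with $\lambda\in I^\boxplus_{r+}$.
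\end{definition}

Such a law is of type $W$, by Theorem \ref{PAS} and the closure of $I^\boxplus_{r+}$ under $\boxtimes$ \cite{AHS13}.

\begin{proposition}\label{reg}
Let $\mu\in\mathcal P_s\setminus\{\delta_0\}$ be $\boxplus$-infinitely divisible and let $\Phi_\sigma$ be given by (\ref{sigma}). Then $\mu$ is of regular type $W$ if and only if $\Phi_\sigma$ has property $R_0$. In this case, if $\mu=\lambda\boxtimes\w$, then
\begin{equation}\label{semigroup}
\mu^{\boxplus c}=D_{1/\sqrt c}\big(\lambda^{\boxplus c}\big)\boxtimes\w\qquad\text{for all }c>0 .
\end{equation}
\end{proposition}

\begin{proof}
By Theorem \ref{PAS}, $\mu=\lambda\boxtimes\w$ if and only if $\sigma=\lambda\boxtimes\lambda$. For $\lambda\in I^\boxplus_{r+}$, formula (\ref{SPhi}) turns this into $\Phi_\lambda^{-1}(u)^2=u\,\Phi_\sigma^{-1}(u)$ for small $u$. By analyticity, this is (\ref{R}) with $\epsilon=0$, $\phi=\Phi_\sigma$ and $\widetilde\phi=\Phi_\lambda$.

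For $\epsilon=0$, equation (\ref{R}) is preserved by the substitution
\begin{equation}\label{scale}
\phi(t)\mapsto c\,\phi(t),\qquad \widetilde\phi(t)\mapsto c\,\widetilde\phi(t/\sqrt c).
\end{equation}
This gives (\ref{semigroup}).
\end{proof}

\subsection{The normal distribution and related laws}

\begin{theorem}\label{thmC}
Let $\mu\in\mathcal P_s$ have density $g(x^2)$, where $g$ satisfies (\ref{M}). Assume that $M=0$, or that $a_0=\min\operatorname{supp}M$ is positive and $M(\{a_0\})\ge1$. Then $\mu=\lambda\boxtimes\w$, where $\lambda$ is free regular and $\boxtimes$-infinitely divisible. In particular, $\mu$ is of regular type $W$.
\end{theorem}

\begin{remark}
By Example \ref{ex}, the theorem applies to the normal, hyperbolic secant, logistic, symmetric Meixner and symmetric normal inverse Gaussian laws, and to the Student laws with $d\ge1$. The $\boxplus$-infinite divisibility of laws in this list has been studied in \cite{BBLS11,BH13,Ha14}. The new assertions are the factorization and the properties of $\lambda$. The proof does not use those earlier results.
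\end{remark}

\begin{proof}
Let $\rho=\mu^{(2)}$. By Theorem \ref{thmB} and (\ref{Sroot}), we have $\mu=\lambda\boxtimes\w$ and $2\log S_\lambda(-u)=\psi(u)$, where
\[
\psi(u):=\log\big((1-u)S_\rho(-u)\big),\qquad 0<u<1 .
\]
By Lemma \ref{both}, it suffices to show that $\psi$ extends to an element of $\mathcal N(0,\infty)$. This property is preserved under weak limits of $\rho$.

In the approximation used for Theorem \ref{thmB}, we can keep the atom at $a_0$ as the leftmost atom. If $M=0$, the only atom is at $n$ and has mass at least $2$. So we may assume that
\[
g(x)=C\prod_j(1+t_jx)^{-\gamma_j}\qquad\text{with }\gamma_1\ge1 .
\]
Then $\rho$ is elementary, with $e_0=1/2$ and $e_k\le-1/2$ for $k\ge1$. Let $Q:\C^+\to\Omega$ be the inverse of $U$ given by Proposition \ref{conf}. Then $\psi$ extends to $\C^+$ by
\begin{equation}\label{psi}
\psi(u)=Q(u)+2\log(1-u)-\log u .
\end{equation}

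\emph{Step 1: $\psi$ extends to a real analytic function on $(0,\infty)$.} Let $G_\mu$ be the Cauchy transform of $\mu$. For $\zeta>0$ put
\[
F(\zeta)=\phi_\rho(\zeta^{-2})=\int_\R\frac{x^2}{x^2+\zeta^2}\,g(x^2)\,\dd x=1-i\zeta\,G_\mu(i\zeta).
\]
The density $g(x^2)$ is analytic in the strip $|\Im x|<\zeta_0:=t_1^{-1/2}$. So $G_\mu$ continues into the lower half of this strip, where it equals the Cauchy integral minus $2\pi i\,g(z^2)$. Hence $F$ is real analytic on $(-\zeta_0,\infty)$, and
\begin{equation}\label{refl}
F(-\zeta)=F(\zeta)+2\pi\zeta\,g(-\zeta^2),\qquad 0<\zeta<\zeta_0 .
\end{equation}
Since $g(x^2)\le g(0)$, for $\zeta>0$ we have
\[
0<-F'(\zeta)=\int_\R\frac{2\zeta x^2}{(x^2+\zeta^2)^2}\,g(x^2)\,\dd x\le\pi g(0),
\]
and $F'(0)=-\pi g(0)$. The derivative of $\zeta g(-\zeta^2)$ on $(0,\zeta_0)$ is at least $g(0)$, so (\ref{refl}) gives $-F'(-\zeta)\ge\pi g(0)$.

Thus $F'<0$ on $(-\zeta_0,\infty)$, and $F$ decreases from $+\infty$ to $0$ on this interval. Its inverse $F^{-1}$ is real analytic on $(0,\infty)$, and its only zero is a simple one at $u=1$. By (\ref{S}),
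\[
e^{\psi(u)}=\frac{(1-u)^2}{u\,F^{-1}(u)^2},\qquad 0<u<1 .
\]
The right side is positive and analytic on all of $(0,\infty)$. By the identity theorem, the function (\ref{psi}) continues analytically across $(0,\infty)$ and is real there.

\emph{Step 2: $\Im\psi\ge0$ on $\C^+$.} The harmonic function
\[
\Im\psi(u)=\Im Q(u)+2\arg(1-u)-\arg u
\]
is bounded, because $0<\Im Q<2\pi$. By Step 1 it tends to $0$ at each point of $(0,\infty)$. By Lemma \ref{key} a), $\Im Q(u)>\arg\frac u{1-u}$, and so $\Im\psi(u)>\arg(1-u)$. The last expression tends to $0$ at each point of $(-\infty,0)$. The minimum principle for bounded harmonic functions allows the two exceptional points $0$ and $\infty$, and gives $\Im\psi\ge0$. By reflection, $\psi\in\mathcal N(0,\infty)$.
\end{proof}

\subsection{Relation to free type $G$ distributions}

A symmetric $\boxplus$-infinitely divisible law without semicircular part is of free type $G$ exactly when its L\'evy measure has the form $k(x^2)\,\dd x$ with $k$ completely monotone \cite{ABNPA10}.

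\begin{theorem}\label{thmD}
Let $\mu$ be a free type $G$ distribution without semicircular part and with L\'evy measure $k(x^2)\,\dd x$. If $k$ is HCM, then $\mu$ is of regular type $W$.
\end{theorem}

\begin{proof}
Since $k$ is HCM and nonincreasing, it satisfies (\ref{M}). So does $k(\cdot+\eta)$ for $\eta>0$, with $M$ translated by $\eta$. The function $k(x^2+\eta)$ is integrable on $\R$. By Theorem \ref{thmB}, it is a constant multiple of the density of a Wigner mixture. By Lemma \ref{dict} b) and (\ref{scale}), the function
\[
\Phi_\eta(t)=\int_\R\frac{tx^2}{1+tx^2}\,k(x^2+\eta)\,\dd x
\]
has property $R_0$. As $\eta\downarrow0$, it increases to the function $\Phi_\sigma$ of (\ref{sigma}). Now apply Lemma \ref{dict} c) and Proposition \ref{reg}.
\end{proof}

\begin{example}
Theorem \ref{thmD} applies to the L\'evy densities
\[
\frac{e^{-c|x|}}{|x|^{1+\alpha}}\quad(c>0,\ 0\le\alpha<2),\qquad \frac{K_1(|x|)}{|x|},\qquad \frac1{x\sinh x},\qquad e^{-x^2}.
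\]
Hence the images under $\Lambda$ of the symmetric variance gamma, tempered stable, normal inverse Gaussian and Meixner laws are of regular type $W$. So are the free compound Poisson laws with centered normal jumps.
\end{example}

The HCM hypothesis cannot simply be dropped from Theorems \ref{thmB} and \ref{thmD}. Let $N_R$ be the centered normal law of variance $R$, and put $\nu_R=\frac12N_1+\frac12N_R$.

\begin{proposition}\label{counter}
For all large $R$, the following hold.

a) The Gaussian variance mixture $\nu_R$ is not a Wigner mixture.

b) The free compound Poisson distribution with L\'evy measure $\nu_R$ is of free type $G$ but not of type $W$.
\end{proposition}

\begin{proof}
Let $\phi=\phi_{N_1^{(2)}}$ and $\phi_R(t)=\frac12\phi(t)+\frac12\phi(Rt)$. In case b), the measure $\sigma$ of Theorem \ref{PAS} has $\Phi_\sigma=\phi_R$, that is, $\sigma=\m\boxtimes\nu_R^{(2)}$. Suppose that the law in a) or in b) equals $\lambda\boxtimes\w$. By Lemma \ref{dict} b) in the first case, and by $\sigma=\lambda\boxtimes\lambda$ in the second,
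\[
\phi_\lambda^{-1}(u)=(1-u)^{-j}\sqrt{u\,\phi_R^{-1}(u)},\qquad 0<u<1,
\]
with $j=0$ in case a) and $j=1$ in case b). This function is convex, since $\phi_\lambda$ is concave and increasing.

As $R\to\infty$, $\phi_R^{-1}(u)$ tends to $0$ for $u\le1/2$ and to $\phi^{-1}(2u-1)$ for $u>1/2$. Moreover $\phi(t)\sim t$ as $t\to0$. So the limit of the right side vanishes on $(0,1/2]$ and behaves like a positive multiple of $\sqrt{u-1/2}$ to the right of $1/2$. Such a function is not convex. Therefore convexity fails for all large $R$.
\end{proof}

Combined with \cite{PAS12}, part b) shows that neither of the classes type $W$ and free type $G$ contains the other.

Table \ref{tab} collects our examples. For its second row, recall that the density of a $\boxplus$-infinitely divisible law is analytic wherever it is positive and finite \cite{BB05}. The Laplace density is not analytic at $0$.

\begin{table}[ht]
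\caption{Gaussian mixtures and Wigner mixtures}\label{tab}
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
& Gaussian mixture & Wigner mixture & type $W$\\ \hline\hline
normal, logistic, Student ($d\ge1$) & yes & yes & yes\\ \hline
Laplace & yes & yes & no\\ \hline
$\nu_R$ with $R$ large & yes & no & no\\ \hline
$\w$ & no & yes & yes\\ \hline
\end{tabular}
\end{center}
\end{table}

We do not know whether the classical symmetric stable laws of index $1<\alpha<2$ are Wigner mixtures.

\section*{Symbols}

\noindent
$\mathcal P_+$, $\mathcal P_s$ : probability measures on $[0,\infty)$, and symmetric ones on $\R$.\newline
$I^\boxplus_{r+}$ : the free regular distributions.\newline
$\w$, $\m$ : the standard Wigner and Marchenko--Pastur distributions.\newline
$\mu^{(2)}$, $D_c\mu$ : the images of $\mu$ under $x\mapsto x^2$ and $x\mapsto cx$.\newline
$\mathcal N(I)$ : the Pick functions that are analytic and real on $I$.\newline
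$\mathcal B$ : the nonzero complete Bernstein functions vanishing at $0$.\newline
$\phi_\rho$, $S_\rho$ : the transforms of $\rho\in\mathcal P_+$ in (\ref{S}).\newline
$\Phi_\sigma$ : the function $-\mathcal C^\boxplus_\sigma(-t)$, for $\sigma\in I^\boxplus_{r+}$.\newline
$U$ : the analytic continuation of $\phi_\rho(e^s)$.

\end{document}
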